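\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{question}[theo]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[A non-Bernoulli pairwise-independent joining]{A non-Bernoulli K-process with a deterministic pairwise-independent joining}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pairwise-independent joining, K-process, Bernoulli property, secret sharing}

\begin{document}

\begin{abstract}
We construct a finite-valued K-process which is not Bernoulli, and which has a pairwise-independent self-joining where one coordinate is a measurable function of the other two. Its entropy can be any positive number, and it is not a factor of the product of a Bernoulli shift with a zero-entropy system. Janvresse and de la Rue asked whether such joinings only occur for codings of Bernoulli or periodic processes. The answer is therefore negative, even for processes which are mixing of all orders. The construction uses an infinite hierarchy of secret sharing schemes.
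\end{abstract}

\maketitle

\section{Introduction}

This article exhibits a new mechanism by which three copies of a stationary process can be pairwise independent while two of them determine the third. All systems are invertible and preserve a probability measure on a standard space. A stationary process $\xi=(\xi_i)_{i\in\ZZ}$ takes finitely many values, and is identified with its shift.

\subsection{Pairwise-independent joinings}

\begin{definition}
A \emph{pairwise-independent joining} of a system $(X,\mu,S)$ is an $S\times S\times S$-invariant probability on $X^3$ whose three projections on $X^2$ equal $\mu\otimes\mu$.
\end{definition}

The known ways of building such joinings with one coordinate determined by the other two come from addition.

\begin{example}\label{ex:auto}
For an automorphism of a compact abelian group, take $x,x'$ independent and Haar distributed, and $x''=x+x'$. This includes the uniform Bernoulli shifts. Whenever such an automorphism is ergodic, it is Bernoulli \cite{lind}.
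\end{example}

\begin{example}\label{ex:rot}
For a rotation of the circle or of a cyclic group of odd order, take $x''=2x-x'$.
\end{example}

The interest in these joinings comes from the problem of del Junco and Rudolph \cite{djr}, who asked whether a weakly mixing system of zero entropy can have one other than the product measure, and from Rokhlin's problem on multiple mixing. The latter was recently solved in \cite{openai}, by extracting an abelian group from the joinings which would witness a failure of multiple mixing. This raises the question of how much algebraic structure a pairwise-independent joining has to carry in general.

\subsection{The measurable PIJ property}

Janvresse and de la Rue \cite{jr} say that $\xi$ has the PIJ property if it has a pairwise-independent joining in which $\xi''_0$ is a \emph{continuous} function of $(\xi,\xi')$. They prove that $\xi$ is then periodic or of positive entropy, and that it is isomorphic to a uniform Bernoulli shift if it is a mixing subshift of finite type. Earlier results of this kind, for relations involving a single coordinate, are due to Ryzhikov (see \cite{ryzhikov-survey}) and to de la Rue \cite{dlr3dot}. Continuity depends on the choice of a generator. The invariant notion is the following one.

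\begin{definition}
A \emph{PI operation} on $(X,\mu,S)$ is a measurable map $(x,x')\mapsto x*x'$ from $X^2$ to $X$, with $Sx*Sx'=S(x*x')$, such that under $\mu\otimes\mu$ the law of $(x,x',x*x')$ is a pairwise-independent joining. A system which has one is said to have the \emph{measurable PIJ property}. The definition for flows is the same.
\end{definition}

This property passes to direct products. The article \cite{jr} ends with the following question; see also \cite[Question~4.10]{dlrintro}, and \cite{ryzhikov92} for the related problem of factors of $X\times X$ independent of both coordinates.

\begin{question}\label{q:main}
Is every process with the measurable PIJ property a measurable coding of a uniform Bernoulli process or of a periodic process?
\end{question}

Taken literally, the question is settled by an irrational rotation. Its substance lies in the weakly mixing case, where it asks whether the process must be Bernoulli. To our knowledge, no other weakly mixing example was known.

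\subsection{Results}

Our main result answers Question~\ref{q:main} negatively, in a form which cannot be repaired by enlarging the list of zero-entropy examples.

\begin{theo}\label{main}
For every $h>0$ there is a finite-valued stationary process of entropy $h$ which
\begin{itemize}
\item has the measurable PIJ property,
\item is a K-process,
\item is not a factor of the direct product of a Bernoulli shift with a system of zero entropy. In particular it is not Bernoulli.
\end{itemize}
\end{theo}

Thus the measurable PIJ property does not force a weakly mixing system to be isomorphic to a group automorphism, or even to be a factor of an ergodic one. The process has positive entropy, and we do not solve the problem of del Junco and Rudolph.

In Section~\ref{sec:flows} we show that Bernoulli flows of finite entropy have PI operations. They serve as clocks. Section~\ref{sec:algebra} contains the algebraic core, a secret sharing scheme adapted to the shift. The process is built in Section~\ref{sec:process}. It has infinitely many levels, and the secrets of each level contain shares of the next level. A few shares reveal nothing, which gives the K-property. Different secrets have very different sequences of shares, which rules out the Bernoulli property (Section~\ref{sec:notB}).

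The difficulty is the joining, treated in Section~\ref{sec:joining}. The three copies have independent clocks, so their sharings cannot simply be added. Moreover, every level has a macroscopic effect on the output, whereas a measurable operation is nearly local. Both points are handled by the same device: an arbitrarily complicated operation on secrets is carried out by an operation on shares which is fixed in advance.

Several ideas are borrowed. Sharing by polynomials is due to Shamir \cite{shamir}, and multiplying secrets by multiplying shares to Ben-Or, Goldwasser and Wigderson \cite{bgw}. Masking the unwanted terms of a product is in the spirit of randomizing polynomials \cite{ik}. Letting each level simulate the next one is reminiscent of G\'acs's automata \cite{gacs}. The first non-Bernoulli K-processes, also hierarchical, are Ornstein's \cite{ornstein}, and the obstruction we use is concentration of measure, as in \cite{ms}.

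\section{Bernoulli flows}\label{sec:flows}

\begin{theo}\label{flow}
Every Bernoulli flow of finite entropy has a PI operation. Hence so does every Bernoulli shift of finite entropy.
\end{theo}

We rely on three results.
\begin{itemize}
\item (Ornstein \cite{ornstein}.) For each $h>0$ there is a Bernoulli flow of entropy $h$, unique up to isomorphism. Countable products of Bernoulli flows are Bernoulli, and Bernoulli shifts are classified by entropy.
\item (Thouvenot \cite{thouvenot}.) Let $Y$ be ergodic and $W$ Bernoulli, both of finite entropy. A factor of $Y\times W$ which contains $Y$ is the direct product of $Y$ with a Bernoulli shift.
\item (Fieldsteel \cite{fieldsteel}.) Consider a flow of finite entropy whose time-one map is ergodic. If a factor of the flow has a Bernoulli complement for the time-one map, then it has a Bernoulli complement for the flow.
\end{itemize}

A \emph{point set} over a system or a flow is a locally finite subset of $\ZZ$ or $\RR$ which depends measurably and equivariantly on the point. An aperiodic ergodic flow has point sets of any prescribed positive intensity with gaps bounded below: take a cross-section with small return times, bounded below, and thin it. We shall also use the following form of Hopf's equivalence of sets of equal measure.

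\smallskip\noindent\emph{Matching principle.} Over an ergodic system or flow, let two point sets have the same finite intensity. Then any equivariant bijection between subsets of them extends to an equivariant bijection between the two sets.

\begin{proof}[Proof of Theorem~\ref{flow}]
For $j\ge1$, let $B_j$ be a Bernoulli flow of entropy $2^{-j}h$. Choose a point set over $B_{j+1}$ with intensity $2^{-j}h/\log2$ and gaps bounded below, and mark its points with independent fair bits. This gives an extension of $B_{j+1}$ with relative entropy $2^{-j}h$.

A unit interval carries a bounded number of bits, so the time-one map of the extension is a factor of the product of $B_{j+1}$ with a Bernoulli shift of finite entropy. By the three results above, the extension is isomorphic over $B_{j+1}$ to the flow $B_{j+1}\times B_j$. Hence almost every $b_{j+1}\in B_{j+1}$ identifies $B_j$, equivariantly, with a group of bit sequences under Haar measure. Denote the resulting addition on $B_j$ by $+_{b_{j+1}}$.

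On the Bernoulli flow $\prod_jB_j$, of entropy $h$, define $b''=b*b'$ by
\[
b''_j=b_j+_{b_{j+1}}b'_j .
\]
Given $b$, each $b''_j$ is a measure-preserving image of $b'_j$. So $b''$ has the right law and is independent of $b$. Given $b'$ and $(b_i)_{i>j}$, the coordinate $b''_j$ still has the law of $B_j$, while $(b''_i)_{i>j}$ is determined. So $b''$ is also independent of $b'$.
\end{proof}

\section{An algebraic proposition}\label{sec:algebra}

A \emph{chain} is a sequence of finite sets $A_0,\dots,A_M$ with surjections $A_{m+1}\to A_m$. The image in $A_m$ of an element $g$ is written $g_m$. The order of quantifiers below is essential: the sets $\Sigma_m$ and the maps $G_m$ do not depend on the chain $(A_m)$.

\begin{prop}\label{scheme}
Let $M\ge1$ and $0<\eta<1$. There are a chain of finite vector spaces $\Sigma_0,\dots,\Sigma_M$ with linear projections, and maps $G_m:\Sigma_{m+1}^2\to\Sigma_m$ $(m<M)$ with $G_m(0,0)=0$, having the following property.

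For every chain $A_0,\dots,A_M$ and all maps $F_m:A_{m+1}^2\to A_m$ $(m<M)$, there exist
\begin{itemize}
\item a finite set $\Omega$, partitioned into sets $\Omega_g$ $(g\in A_M)$ of equal size,
\item a permutation $\tau$ of $\Omega$, of order $P$, preserving each $\Omega_g$,
\item a map $s:\Omega\to\Sigma_M$, with projections $s_m:\Omega\to\Sigma_m$,
\item for each $g''\in A_M$, an operation $*_{g''}:\Omega^2\to\Omega_{g''}$,
\end{itemize}
such that:
\begin{itemize}
\item[(i)] If $\omega$ is uniform on $\Omega_g$, the law of $(s(\tau^i\omega))_{0\le i\le M}$ does not depend on $g$.
\item[(ii)] If $\omega\in\Omega_g$, $\tilde\omega\in\Omega_{\tilde g}$ and $g_0\ne\tilde g_0$, then $s_0(\tau^i\omega)=s_0(\tau^i\tilde\omega)$ for at most $\eta P$ values of $i$ modulo $P$.
\item[(iii)] We have $\tau\omega*_{g''}\tau\omega'=\tau(\omega*_{g''}\omega')$. On each $\Omega_g\times\Omega_{g'}$, the operation $*_{g''}$ is a bijection onto $\Omega_{g''}$ in either variable when the other is fixed.
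\item[(iv)] If $\omega\in\Omega_g$, $\omega'\in\Omega_{g'}$ and $g''_m=F_m(g_{m+1},g'_{m+1})$ for all $m<M$, then
\[
s_m(\omega*_{g''}\omega')=G_m\bigl(s_{m+1}(\omega),s_{m+1}(\omega')\bigr)\quad\text{for all }m<M .
\]
\end{itemize}
\end{prop}

We call $g$ the \emph{secret} of $\omega\in\Omega_g$, and the $s(\tau^i\omega)$ its \emph{shares}.

\begin{proof}
\emph{The maps $G_m$.} Put $d_m=2^{M+1-m}$, and let $q$ be a power of $2$ with $d_0/q\le\eta$. Let $I_m$ be the set of pairs $(j,\nu)$, where $0\le j\le m$ and $\nu$ is either a binary word of length $|\nu|\le j$, possibly the empty word $\varnothing$, or the extra symbol $\bullet$. Set $\Sigma_m=\FF_q^{I_m}$.

Let $f,f'$ be families indexed by $I_M$, with entries in a commutative ring. For $m<M$, put $D_{m,\nu}(f)=f_{m,\nu}-f_{m+1,\nu}f_{m+1,\bullet}$ and, $\nu$ being a word in the second formula,
\begin{align*}
\Gamma_{m,\bullet}(f,f')&=D_{m,\bullet}(f)+D_{m,\bullet}(f')+f_{m+1,\bullet}f'_{m+1,\bullet},\\
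\Gamma_{m,\nu}(f,f')&=D_{m,\nu}(f)+D_{m,\nu}(f')\\
&\qquad+f_{m+1,\nu}f'_{m+1,\bullet}+f_{m+1,\bullet}f'_{m+1,\nu}+f_{m+1,\nu0}f'_{m+1,\nu1}.
\end{align*}
Put also $\Gamma_{M,\nu}(f,f')=f_{M,\nu}+f'_{M,\nu}$ for all $\nu$. For $m<M$ we take $G_m=(\Gamma_{j,\nu})_{(j,\nu)\in I_m}$. From now on, $(A_m)$ and $(F_m)$ are given.

\smallskip\emph{Secrets as elements of a field.} Take indeterminates $X_{\nu,h}$, where $\nu$ is a word of length at most $M$ and $h\in A_{|\nu|}$. By downward induction on $m=|\nu|$, define spaces of polynomials over $\FF_q$:
\[
E_\nu=\operatorname{span}\{X_{\nu,h}:h\in A_m\}\oplus E_{\nu0}E_{\nu1},
\]
the second summand being absent if $m=M$. The spaces $E_{\nu0}$ and $E_{\nu1}$ involve disjoint sets of indeterminates, so the span $E_{\nu0}E_{\nu1}$ of their products is their tensor product.

Write $[h]$ for the basis vectors of $\FF_q^{A_m}$, and let $C_m$ be the bilinear map with
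\[
C_m([h],[h'])=[F_m(h,h')]-[h_m]-[h'_m]\qquad(h,h'\in A_{m+1}).
\]
Define linear surjections $\delta_\nu:E_\nu\to\FF_q^{A_m}$ by $\delta_\nu X_{\nu,h}=[h]$ and
\[
\delta_\nu(aa')=C_m(\delta_{\nu0}a,\delta_{\nu1}a')\qquad(a\in E_{\nu0},\ a'\in E_{\nu1}).
\]
Let $\Phi=\FF_{q^r}$ with $r>2(M+1)$ large, and let $\alpha$ generate $\Phi^\times$. Substitute $\alpha^{2^i}$ for the $i$-th indeterminate. Our polynomials have degree at most one in each indeterminate, so for large $r$ this ring homomorphism is injective on every $E_\nu$. We thus regard the $E_\nu$ as subspaces of $\Phi$.

\smallskip\emph{Forms.} For $d<q$, let $V_d$ be the space of homogeneous polynomials of degree $d$ on the $\FF_q$-vector space $\Phi$, viewed as functions $\Phi\to\FF_q$. Each linear form is uniquely of the form $v\mapsto\Tr(\lambda v)$ with $\lambda\in\Phi$. Let $\ell$ be the $\FF_q$-algebra homomorphism from polynomials to $\Phi$ which sends this form to $\lambda$. Writing $f^\gamma(v)=f(\gamma v)$, we have
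\begin{equation}\label{lead}
\ell(ff')=\ell(f)\ell(f'),\qquad \ell(f^\gamma)=\gamma^d\ell(f)\quad(f\in V_d).
\end{equation}

We claim that for $d\ge2$, the forms of $V_d$ vanishing at $M+1$ given points are mapped by $\ell$ onto $\Phi$. Let $H$ be the space of those $\lambda$ for which $\Tr(\lambda\,\cdot)$ vanishes at these points. Its codimension is less than $r/2$. If $\Tr(c\lambda\lambda')=0$ for all $\lambda,\lambda'\in H$, then $cH\subset H^\perp$, so $c=0$. Hence the products $\lambda\lambda'$ span $\Phi$. They are the images of the forms $\Tr(\lambda\,\cdot)\Tr(\lambda'\,\cdot)\Tr(\cdot)^{d-2}$, which proves the claim.

\smallskip\emph{The set $\Omega$.} Let $\Omega_g$ consist of the triples $\omega=(u,a,f)$ such that
\begin{itemize}
\item $u\in\Phi^\times$;
\item $a_\bullet=1$, and for each word $\nu$, $a_\nu\in E_\nu$ and $\delta_\nu a_\nu=[g_{|\nu|}]$;
\item for each $(m,\nu)\in I_M$, $f_{m,\nu}\in V_{d_m}$ and $\ell(f_{m,\nu})=a_\nu$.
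\end{itemize}
These sets are disjoint and have the same size. Put
\[
\tau(u,a,f)=(\alpha u,a,f),\qquad s(u,a,f)=\bigl(f_{m,\nu}(u)\bigr)_{(m,\nu)\in I_M},
\]
so that $P=q^r-1$.

Given $u$ and $a$, the forms $f_{m,\nu}$ are independent and uniform on cosets of $\ker\ell$. By the claim, any two such cosets differ by a form vanishing at $u,\alpha u,\dots,\alpha^Mu$. This proves (i).

For (ii), note that $s_0(\tau^i\omega)$ is the value at $\alpha^i$ of the pair of forms $(f_{0,\bullet}^u,f_{0,\varnothing}^u)$. Suppose that this pair is the same for $\omega$ and $\tilde\omega$. By \eqref{lead}, $u^{d_0}=\tilde u^{d_0}$ and $a_\varnothing=\tilde a_\varnothing$, whence $g_0=\tilde g_0$. So the two pairs differ, and (ii) follows because a nonzero form of degree $d_0$ vanishes on a proportion at most $d_0/q$ of $\Phi^\times$.

\smallskip\emph{The operation.} Given $\omega=(u,a,f)\in\Omega_g$, $\omega'=(u',a',f')\in\Omega_{g'}$ and $g''$, we define $\omega*_{g''}\omega'=(u'',a'',f'')$. Since the characteristic is $2$, we may set
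\[
u''=\sqrt{uu'},\qquad \gamma=u/u''=u''/u'.
\]
For a word $\nu$, let $b_\nu=a_\nu+a'_\nu+a_{\nu0}a'_{\nu1}$, the last term being omitted if $|\nu|=M$. Let $\varphi_{m,\nu}=\Gamma_{m,\nu}(f^\gamma,(f')^{1/\gamma})\in V_{d_m}$. Fix linear right inverses $\iota_\nu$ of $\delta_\nu$ and $\iota_m$ of $\ell:V_{d_m}\to\Phi$. Put $a''_\bullet=1$ and
\[
a''_\nu=b_\nu+\iota_\nu\bigl([g''_{|\nu|}]-\delta_\nu b_\nu\bigr),\qquad
f''_{m,\nu}=\varphi_{m,\nu}+\iota_m\bigl(a''_\nu-\ell(\varphi_{m,\nu})\bigr).
\]
The result lies in $\Omega_{g''}$. Multiplying $u$ and $u'$ by $\alpha$ leaves $\gamma$ unchanged, so the operation commutes with $\tau$.

The correction term in $a''_\nu$ depends only on $g,g',g''$, and the one in $f''_{m,\nu}$ only on $\gamma,a,a',g''$. Hence, knowing $g$, $\omega'$ and the result, we recover first $u$, then the $a_\nu$ by decreasing length, and then the $f_{m,\nu}$ by decreasing $m$. The same holds with $\omega$ and $\omega'$ exchanged. This proves (iii).

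Finally, assume the hypothesis of (iv). For $|\nu|=m<M$,
\[
\delta_\nu b_\nu=[g_m]+[g'_m]+C_m([g_{m+1}],[g'_{m+1}])=[g''_m],
\]
so $a''_\nu=b_\nu$. For $m<M$, \eqref{lead} shows that $\ell$ kills both terms $D_{m,\nu}$ in $\varphi_{m,\nu}$. In the remaining products, the powers of $\gamma$ cancel. Thus $\ell(\varphi_{m,\nu})=a''_\nu$, and $f''_{m,\nu}=\varphi_{m,\nu}$. Evaluating at $u''$, and using $\gamma u''=u$ and $u''/\gamma=u'$, we obtain (iv).
\end{proof}

\section{Construction of the process}\label{sec:process}

\subsection{Clocks}

Fix a Bernoulli flow $(B,(S_t))$ of entropy $1$, a PI operation on it, and a point set of intensity $1$ over it, with gaps bounded below. This point set cuts $\RR$ into \emph{blocks}, which we number so that block $0$ contains the origin. By the matching principle over $B\times B$, there are equivariant bijections $\pi$ and $\pi'$ from the blocks of $b*b'$ onto those of $b$ and of $b'$.

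Let $Y=B\times\TT^\ZZ$, where $\TT=\RR/\ZZ$ is identified with $[0,1)$. In a point $y=(b,\theta)$, the coordinate $\theta_j$ is a phase attached to block $j$. Define
\[
(b,\theta)*(b',\theta')=(b*b',\theta''),\qquad \theta''_j=2\theta_{\pi(j)}-\theta'_{\pi'(j)}.
\]

For an odd integer $L$ and $T\ge L$, the \emph{clock} $Y(L,T)$ is the following system. The phases are independent of $b$, and i.i.d.\ uniform on $\frac1L\ZZ/\ZZ$. The transformation $R$ applies $S_{1/T}$, renumbers the blocks, and adds $1/L$ to every phase. Since $L$ is odd, $*$ is a PI operation on the clock. A clock is obtained from $S_{1/T}$ by marking the blocks independently. So it is a factor of a Bernoulli shift, and its entropy is at most $(1+\log L)/T$.

The \emph{position} at time $n$ is $\rho(n)=L\,\theta_0(R^ny)\in\{0,\dots,L-1\}$. The \emph{ticks} are the integers $n$ with $\rho(n)=0$; they have intensity $1/L$. The \emph{breaks} are the endpoints of the blocks, multiplied by $T$; they have intensity $1/T$. Between breaks, $\rho$ increases by $1$ modulo $L$ at each step.

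The reason for using a flow is that the complexity of the operation then does not depend on $L$ and $T$. For $y,y'\in Y$, let $\sigma,\sigma'\in\{0,1\}$ be the indicators of $\theta''_0>\theta_0$ and of $\theta''_0>\theta'_0$.

\begin{lemma}\label{clock}
Given $M\ge1$ and $\varepsilon>0$, there are increasing finite partitions $Q_0,\dots,Q_M$ of $Y$ and maps $H_m$ $(m<M)$ such that $Q_0$ determines whether $\theta_0<1/2$, and:
\begin{itemize}
\item[(a)] for all large odd $L$, two independent points of $Y(L,T)$ satisfy, with probability at least $1-\varepsilon$,
\[
\bigl(Q_m(y*y'),\sigma,\sigma'\bigr)=H_m\bigl(Q_{m+1}(y),Q_{m+1}(y')\bigr)\quad\text{for all }m<M;
\]
\item[(b)] for each fixed $d$, $\PP\bigl(Q_M(R^{-d}y)\ne Q_M(y)\bigr)\to0$ as $L\to\infty$, uniformly in $T\ge L$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider partitions generated by a finite partition of $B$ and by finitely many conditions of the form ``$\theta_j$ lies in a given arc''. They generate the $\sigma$-algebra of $Y$. So, when the phases are Haar distributed, we can choose $Q_{m+1}$ and $H_m$ successively so that the identities in (a) hold with probability greater than $1-\varepsilon/2$.

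For fixed $(b,b')$, this event depends on finitely many phases and its boundary is Haar-null. Its probability under the discrete uniform laws therefore converges to the Haar probability, and (a) follows by dominated convergence. Part (b) follows from the continuity in measure of the flow.
\end{proof}

\subsection{Choice of the parameters}

Fix $h>0$. For $k\ge1$, put $\eta_k=2^{-k}/10$ and $\varepsilon_k=4^{-k}/k!$. We make the following choices, for all $k$, in this order.

First, Proposition~\ref{scheme} with $M=k$ and $\eta=\eta_k$ gives $\Sigma^k_m$ and $G^k_m$. Lemma~\ref{clock} with $M=k$ and $\varepsilon=\varepsilon_k/4$ gives $Q^k_m$ and $H^k_m$.

Second, for $m\le k$ we set
\[
A^k_m=Q^k_m\times(\Sigma^{k+1}_m)^{m+1},
\]
where a partition is identified with its set of atoms. The map $A^k_{m+1}\to A^k_m$ drops the last entry and projects the others. For $m<k$, define
\[
F^k_m\bigl((Q,w_0,\dots,w_{m+1}),(Q',w'_0,\dots,w'_{m+1})\bigr)
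=\Bigl(Q'',\bigl(G^{k+1}_m(w_{j+\sigma},w'_{j+\sigma'})\bigr)_{0\le j\le m}\Bigr),
\]
where $(Q'',\sigma,\sigma')=H^k_m(Q,Q')$. Proposition~\ref{scheme} now gives $\Omega^k$, together with $\tau$, $s$, the operations, and the order $P_k$. We omit the index $k$ when it is clear.

Third, we choose odd integers $L_k$, and let $Y_k=Y(L_k,T_k)$ with $T_k=L_{k+1}^2$. Each $L_k$ is taken so large, given the previous ones, that $L_{k+1}\ge2^kL_k$, that Lemma~\ref{clock}(a) holds for $Q^k$ on $Y_{k+1}$, and that
\begin{gather}
\sum_{k\ge1}\Bigl(\frac{1+\log L_k}{T_k}+\frac{\log|\Omega^k|}{L_k}\Bigr)<h,\label{L1}\\
\sum_{k\ge2}\frac4{L_k}\le\frac1{100},\qquad
\sum_{k\ge2}\frac{6(P_k+1)L_{k-1}}{L_k}\le\frac1{10},\label{L2}\\
\frac{12(k+3)+2L_k}{L_{k+1}}
+2\max_{0\le d<L_k}\PP\bigl(Q^k_k(R^{-d}y_{k+1})\ne Q^k_k(y_{k+1})\bigr)\le\frac{\varepsilon_k}4.\label{L3}
\end{gather}

\subsection{The measure}

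A \emph{configuration} $x=(y,\omega)$ consists of clocks $y=(y_k)_{k\ge1}$ and of \emph{labels} $\omega^k_n$, for $k\ge1$ and $n\in\ZZ$. A label is either an element of $\Omega^k$ or a blank, all of whose shares are $0$ by convention. We write $\rho_k$ and $\Lambda_k$ for the position and the set of ticks of $y_k$. Labels of level $k$ are always blank outside $\Lambda_k$. The transformation applies $R$ to each clock and shifts the labels. Under all measures considered, the clocks are independent with the laws $Y_k$.

At level $k$, the \emph{parents} of an integer $n$ are
\[
p_j(n)=n-\rho_{k+1}(n)-jL_{k+1},\qquad 0\le j\le k .
\]
For $m\le k$, define
\begin{equation}\label{secret}
g^k_m(n)=\Bigl(Q^k_m(R^ny_{k+1}),\ \bigl(s_m(\tau^{\lfloor(n-p_j(n))/L_k\rfloor}\omega^{k+1}_{p_j(n)})\bigr)_{0\le j\le m}\Bigr)\in A^k_m,
\end{equation}
and $g^k(n)=g^k_k(n)$. The only labels involved are those of level $k+1$ in the interval $[n-(k+1)L_{k+1},n]$.

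A measure is \emph{consistent at level $k$} if, given the clocks and the labels of levels above $k$, the labels $\omega^k_c$ $(c\in\Lambda_k)$ are independent, and $\omega^k_c$ is uniform on $\Omega^k_{g^k(c)}$. Let $\mu_K$ be the invariant measure which is consistent at levels $1,\dots,K$ and has blank labels above level $K$.

\begin{lemma}\label{forget}
Fix $j$ and $n$, and let $K$ be large enough. Under a measure consistent at levels $1,\dots,K$, consider the conditional law of the labels of levels at most $j$ in $[-n,n]$, given the clocks and the labels of levels above $K$. This law depends only on the clocks, and it is the same for all such measures.
\end{lemma}

\begin{proof}
Draw the labels level by level, downwards. Given the clocks, the labels of level $K$ affect the law in question only through the secrets $g^{K-1}(c)$ with $c$ in
\[
I=\Bigl[-n-\sum_{i<K}iL_i,\ n\Bigr].
\]
For large $K$, this interval has length at most $KL_{K-1}$. By \eqref{secret}, these secrets use at most $K+1$ consecutive shares of each label of level $K$. Given the clocks and the higher levels, those labels are independent. By Proposition~\ref{scheme}(i), the law of the shares used does not depend on their secrets.
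\end{proof}

Given the clocks, the law under $\mu_K$ of any finite set of labels is therefore eventually constant in $K$. This defines an invariant measure $\mu$, consistent at every level. We call $X$ the resulting system.

\begin{prop}\label{K}
The system $X$ is a K-system of entropy less than $h$.
\end{prop}

\begin{proof}
The labels of level $k$ have entropy at most $\log|\Omega^k|/L_k$ relative to the clocks, so the entropy bound follows from \eqref{L1}.

Let $X_k$ be the factor generated by the clocks and the labels of levels at least $k$. Thus $X_1=X$. By consistency, $X_k$ is a factor, over $X_{k+1}$, of the product of $X_{k+1}$ with an i.i.d.\ process. Multiplying by an i.i.d.\ process does not change the Pinsker algebra. Hence the Pinsker algebra of $X$ is contained in every $X_k$. By Lemma~\ref{forget}, $\bigcap_kX_k$ is generated by the clocks. These form a factor of a Bernoulli shift, so the Pinsker algebra is trivial.
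\end{proof}

\section{The joining}\label{sec:joining}

\begin{theo}\label{PIJ}
The system $X$ has a PI operation.
\end{theo}

We define a PI operation for each $\mu_K$, and show that these operations are local uniformly in $K$.

\subsection{The operation for $\mu_K$}

Let $x=(y,\omega)$ and $x'=(y',\omega')$ be independent with law $\mu_K$. We construct $x''=(y'',\omega'')$, and use primes for the objects attached to $x'$ and $x''$. The clocks are $y''_k=y_k*y'_k$.

Suppose that $c\in\Lambda''_k$ and that none of $y_k,y'_k,y''_k$ has a break within distance $L_k$ of $c$. We then put
\[
\kappa c=c-\rho_k(c)\in\Lambda_k,\qquad \kappa'c=c-\rho'_k(c)\in\Lambda'_k .
\]
These maps are injective. By the matching principle, they extend to equivariant bijections $\kappa:\Lambda''_k\to\Lambda_k$ and $\kappa':\Lambda''_k\to\Lambda'_k$, which depend only on $(y,y')$.

For $p\in\Lambda''_{k+1}$, let $c$ be the first element of $\Lambda''_k$ with $c\ge p$, and put
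\[
t(p)=\lfloor(\kappa c-\kappa p)/L_k\rfloor-\lfloor(c-p)/L_k\rfloor .
\]
Here each of $c$ and $p$ is moved by the bijection of its own level. Define $t'(p)$ in the same way from $\kappa'$. At level $1$, put $t=t'=0$. None of these choices depends on $K$.

The labels of $x''$ are blank above level $K$. For $k=K,K-1,\dots,1$ and $c\in\Lambda''_k$, let
\begin{equation}\label{op}
\omega''^{\,k}_c=\bigl(\tau^{t(c)}\omega^k_{\kappa c}\bigr)*_{g''^{\,k}(c)}\bigl(\tau^{t'(c)}\omega'^{\,k}_{\kappa'c}\bigr).
\end{equation}

\begin{lemma}\label{PIK}
The law $\lambda_K$ of $(x,x',x'')$ is a pairwise-independent joining of $\mu_K$.
\end{lemma}

\begin{proof}
Condition on $y$, on $x'$, and on the labels of $x$ above level $k$. This determines the labels of $x''$ above level $k$, as well as $g^k$ and $g''^{\,k}$. The labels $\omega^k_c$ remain independent and uniform on their classes. Since $\kappa$ is bijective, Proposition~\ref{scheme}(iii) shows that the labels $\omega''^{\,k}_c$ are independent and uniform on the sets $\Omega^k_{g''^{\,k}(c)}$.

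Therefore, given $(y,x')$, the labels of $x''$ have the law $\mu_K(\,\cdot\mid y'')$. As $y''$ is independent of $x'$, so is $x''$, and its law is $\mu_K$. The argument for $x$ is the same.
\end{proof}

\subsection{Uniform locality}

Say that $c\in\Lambda''_k$ is \emph{correct} if
\[
g''^{\,k}_m(c)=F^k_m\bigl(g^k_{m+1}(\kappa c),\,g'^{\,k}_{m+1}(\kappa'c)\bigr)\quad\text{for all }m<k .
\]
By Proposition~\ref{scheme}(iii) and (iv), a correct tick of level $k\le K$ satisfies, for all $i\in\ZZ$ and $m<k$,
\begin{equation}\label{gate}
s_m(\tau^i\omega''^{\,k}_c)=G^k_m\Bigl(s_{m+1}(\tau^{i+t(c)}\omega^k_{\kappa c}),\ s_{m+1}(\tau^{i+t'(c)}\omega'^{\,k}_{\kappa'c})\Bigr).
\end{equation}
The right-hand side involves no label above level $k$.

\begin{lemma}\label{correct}
For $1\le k\le K$, let $e_k=\lambda_K(0\text{ is not correct}\mid 0\in\Lambda''_k)$. Then $e_k\le\varepsilon_k$.
\end{lemma}

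\begin{proof}
Call $c\in\Lambda''_k$ \emph{regular} if the following conditions on the clocks hold.
\begin{itemize}
\item[(R1)] None of the six clocks of levels $k$ and $k+1$ has a break within distance $(k+3)L_{k+1}$ of $c$.
\item[(R2)] We have $\rho_{k+1}(c)\ge L_k$ and $Q^k_k(R^{\kappa c}y_{k+1})=Q^k_k(R^cy_{k+1})$, and likewise for $y'$ and $\kappa'$.
\item[(R3)] The identities of Lemma~\ref{clock}(a) for $Q^k$ hold at $(R^cy_{k+1},R^cy'_{k+1})$.
\end{itemize}
The event $0\in\Lambda''_k$ is independent of the breaks. The clocks of level $k+1$ are independent of those of level $k$. Under (R1), the latter determine $c-\kappa c$ and $c-\kappa'c$, which lie in $[0,L_k)$. By \eqref{L3}, a tick is thus irregular with conditional probability at most $\varepsilon_k/2$.

Let $c$ be regular. If $k<K$, assume also that its parents $p''_0(c),\dots,p''_{k-1}(c)$, which are ticks by (R1), are correct. We claim that $c$ is correct.

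The first entries of the two sides of the required identity agree by (R2) and (R3). These conditions also show that $H^k_m$ returns the true values of $\sigma$ and $\sigma'$ at time $c$. If $k=K$, all other entries are $0$ on both sides, since $G^{k+1}_m(0,0)=0$.

Suppose that $k<K$. Let $j\le m<k$ and $p=p''_j(c)$. By (R1),
\[
\rho_{k+1}(p)=\rho_{k+1}(c)-\rho''_{k+1}(c)+\sigma L_{k+1}.
\]
It follows that $\kappa p=p_{j+\sigma}(c)$, which equals $p_{j+\sigma}(\kappa c)$ by (R2). By (R1) again, the elements of $\Lambda''_k$ between $p$ and $c$ form a progression of step $L_k$, on which $\kappa$ is a translation. Hence
\[
\lfloor(\kappa c-\kappa p)/L_k\rfloor=\lfloor(c-p)/L_k\rfloor+t(p).
\]
The same identities hold for $x'$. Now apply \eqref{gate} to the correct tick $p$ of level $k+1$, with $i=\lfloor(c-p)/L_k\rfloor$. It says that the share with index $j$ in $g''^{\,k}_m(c)$ is obtained by applying $G^{k+1}_m$ to the share with index $j+\sigma$ in $g^k_{m+1}(\kappa c)$ and the share with index $j+\sigma'$ in $g'^{\,k}_{m+1}(\kappa'c)$. This is the definition of $F^k_m$, and the claim is proved.

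A tick of level $k+1$ is one of the first $k$ parents of at most $2kL_{k+1}/L_k$ regular ticks of level $k$. Comparing intensities, we get $e_K\le\varepsilon_K/2$ and
\[
e_k\le\varepsilon_k/2+2k\,e_{k+1}\qquad(k<K).
\]
Since $2k\varepsilon_{k+1}\le\varepsilon_k/2$, the lemma follows by downward induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{PIJ}]
All the $\lambda_K$ have the same marginal on $(y,y')$, and $y''$ is a fixed function of $(y,y')$. The conditional probabilities of label cylinders given $(y,y')$ are bounded. By weak-$*$ compactness in $L^\infty$, a subsequence of $(\lambda_K)$ converges to a measure $\lambda$ on every event defined by $(y,y')$ and finitely many labels. Since the marginal on $(y,y')$ is fixed, convergence also holds when the finite set of labels depends measurably on $(y,y')$. The limit is invariant. By Lemmas~\ref{forget} and~\ref{PIK}, it is a pairwise-independent joining of $\mu$.

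It remains to see that $x''$ is a function of $(x,x')$ under $\lambda$. Fix $j$ and $n$, and let $k>j$ be large. Predict the labels of $x''$ below level $k$ as follows. In the secrets $g''^{\,k-1}$, replace the shares of the ticks of level $k$ by the right-hand side of \eqref{gate} with $m=k-1$. Then apply \eqref{op} at levels $k-1,\dots,1$. This prediction is a function of $(x,x')$ which does not depend on $K$. Each predicted label uses finitely many labels of $x$ and $x'$, at places determined by $(y,y')$.

For $K\ge k$, the prediction is exact at levels at most $j$ in $[-n,n]$ as soon as all ticks of $\Lambda''_k$ in $[-n-\sum_{i\le k}iL_i,\,n]$ are correct. For large $k$, this interval contains at most $(k+1)L_k$ integers. By Lemma~\ref{correct}, the prediction fails with probability at most $(k+1)\varepsilon_k$ under $\lambda_K$, hence also under $\lambda$. Letting $k\to\infty$ completes the proof.
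\end{proof}

\section{Failure of the Bernoulli property}\label{sec:notB}

Consider the finite-valued stationary processes on $X$ defined by
\[
W_k(n)=g^k_0\bigl(n-\rho_k(n)\bigr).
\]
Away from the breaks, $W_k(n)$ is the coarsest part of the secret of the latest tick of level $k$. We show that a disagreement at a high level propagates down to level $1$ with little loss.

\begin{lemma}\label{far}
For all large $K$ there are events $A$ and $\tilde A$, each of probability at least $0.3$, with the following property. For any $x\in A$ and $\tilde x\in\tilde A$, the $W_1$-names of $x$ and $\tilde x$ differ in at least half of the places of $[0,L_K)$.
\end{lemma}

\begin{proof}
Let $N=L_K$. For $k\ge2$, a \emph{$k$-cell} is a set of integers $[p,p+L_k)$ such that $p\in\Lambda_k$ and neither $y_k$ nor $y_{k-1}$ has a break in $[p,p+L_k]$. Distinct $k$-cells are disjoint. Let $\beta_k$ be the proportion of $[0,N)$ not covered by $k$-cells. Its expectation is at most $4/L_k$. By \eqref{L2}, with probability at least $0.9$,
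\begin{equation}\label{beta}
\sum_{k\ge2}\beta_k\le0.1 .
\end{equation}

On a $k$-cell $[p,p+L_k)$, the process $W_k$ is constant and equal to $g^k_0(p)$. If $n$ is in the cell and $n\ge p+L_{k-1}$, then $W_{k-1}(n)$ contains the share $s_0(\tau^{i(n)}\omega^k_p)$, where
\[
i(n)=\lfloor(n-\rho_{k-1}(n)-p)/L_{k-1}\rfloor .
\]
Within the cell, $i(n+L_{k-1})=i(n)+1$.

Take two configurations $x$ and $\tilde x$. Let $\Delta_k$ be the proportion of $[0,N)$ on which their $W_k$-names differ. For $2\le k\le K$, consider the nonempty intersections $J$ of $[0,N)$ with a $k$-cell of $x$ and a $k$-cell of $\tilde x$. There are at most $6N/L_k$ of them.

Suppose that the $W_k$-names differ on $J$. Discard the first $L_{k-1}$ points of $J$, and cut the rest into intervals of length $P_kL_{k-1}$ and a shorter remainder. In each of these intervals, apply Proposition~\ref{scheme}(ii) to each residue class modulo $L_{k-1}$. We find that the $W_{k-1}$-names differ in at least $(1-\eta_k)|J|-(P_k+1)L_{k-1}$ places of $J$. Therefore
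\[
\Delta_{k-1}\ge\Delta_k-\eta_k-\beta_k(x)-\beta_k(\tilde x)-6(P_k+1)L_{k-1}/L_k .
\]
If both configurations satisfy \eqref{beta}, summing and using \eqref{L2} gives $\Delta_1\ge\Delta_K-0.4$.

Let $A$ be the event that \eqref{beta} holds and that $\theta_0(R^ny_{K+1})<1/2$ for all $|n|\le N$. Define $\tilde A$ in the same way with $\theta_0\ge1/2$. Since $L_K/L_{K+1}\to0$, both events have probability at least $0.3$ for large $K$. The partition $Q^K_0$ determines whether $\theta_0<1/2$, so $\Delta_K=1$ for $x\in A$ and $\tilde x\in\tilde A$.
\end{proof}

\begin{prop}\label{notB}
The system $X$ is not a factor of the product of a Bernoulli shift with a system of zero entropy.
\end{prop}

\begin{proof}
Suppose that $X$ is a factor of $U\times Z$, where $U$ is an i.i.d.\ process and $Z$ has zero entropy. Being a K-system, $X$ is independent of $Z$. Choose a stationary process $W^*$ such that $W^*(0)$ is a function of $Z$ and of finitely many coordinates of $U$, and $\PP(W^*(0)\ne W_1(0))\le10^{-3}$.

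Let $N=L_K$, and let $E$ be the event that $W^*$ and $W_1$ differ in more than $N/10$ places of $[0,N)$. Then $\PP(E)\le0.01$. We can thus condition on a value of $Z$ for which $A\setminus E$ and $\tilde A\setminus E$ both have probability at least $0.29$.

Let $D$ be the Hamming distance from the $W^*$-name on $[0,N)$ to the set of $W^*$-names of points of $A\setminus E$ with this value of $Z$. Then $D=0$ on $A\setminus E$, and $D\ge0.3N$ on $\tilde A\setminus E$ by Lemma~\ref{far}. So the variance of $D$ is at least a constant times $N^2$. But $D$ is a function of $N+O(1)$ independent variables, each of which changes it by $O(1)$. By the Efron--Stein inequality its variance is $O(N)$, uniformly in the value of $Z$. This is a contradiction for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{K} and Theorem~\ref{PIJ}, $X$ is a K-system of entropy less than $h$ with a PI operation. Multiply it by a Bernoulli shift so as to bring the entropy to $h$. The product is a K-system, and it has a PI operation by Theorem~\ref{flow}. It has $X$ as a factor, so it inherits the conclusion of Proposition~\ref{notB}. Krieger's generator theorem represents it as a finite-valued process.
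\end{proof}

\section{Further questions}

In our joining, $x''$ is a function of $(x,x')$, but we have not arranged that $x$ be a function of $(x',x'')$. Must a K-process be Bernoulli if it has a pairwise-independent joining in which \emph{each} coordinate is a function of the other two? This is a measurable and symmetric version of the PIJ* property of \cite{jr}.

The problem of del Junco and Rudolph remains open. Our operation needs fresh randomness at every level, in order to hide the unwanted terms of the products in Proposition~\ref{scheme}, and this is where the entropy comes from. We do not know whether some other device can play this role in zero entropy.

\end{document}
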